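\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\mH}{\mathrm{H}^{ss}_{n,d}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}

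\title[The motive of the Higgs moduli space via diagonals]{On the motive of the Higgs moduli space via the diagonals of its fixed components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hoskins and Pepin Lehalleur: for a smooth projective curve $C$ with a rational point over any field, the rational Voevodsky motive of the moduli space of semistable Higgs bundles of coprime rank and degree is a direct factor of the motive of a power of $C$. Their wall-crossing argument and their computations of motives of stacks are replaced by one application of the Porteous formula to each fixed component of the scaling action.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Higgs moduli spaces and their motives}

Fix a field $k$ and a curve $C$ of genus $g$ over $k$, assumed smooth, projective and geometrically connected. For coprime integers $n\geq 1$ and $d$, the semistable Higgs bundles $(E,\Phi\colon E\to E\otimes\omega_C)$ of rank $n$ and degree $d$ are parametrised by a smooth quasi-projective variety $\mH$. Since the work of Hitchin \cite{Hitchin} and Simpson \cite{Simpson}, this variety has been studied through the $\GG_m$-action that rescales $\Phi$. The components of the fixed locus are smooth and projective, and parametrise graded Higgs bundles, or equivalently chains. They determine the cohomology and the motive of $\mH$ through the Bia{\l}ynicki-Birula decomposition.

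The difficulty lies in understanding these components. Garc\'ia-Prada, Heinloth and Schmitt \cite{GPHS,GPH} computed their classes in a completed Grothendieck ring of varieties by varying the stability condition for chains. Hoskins and Pepin Lehalleur \cite{HPL} lifted this method to Voevodsky's category, and proved that the rational motive of $\mH$ is generated by that of $C$. Their proof uses wall-crossing and a Harder--Narasimhan recursion to reach stacks of generically surjective chains. It then relies on the formulas of \cite{HPLformula} for the motives of Hecke correspondences and of the stack of vector bundles, and it returns from infinite sums to Chow motives by arguments with compact objects and weight structures. The later extensions to twisted and $\mathrm{SL}_n$-Higgs bundles \cite{HPLmirror} also proceed by wall-crossing.

For moduli of vector bundles, a more direct method is known. Following Ellingsrud and Str{\o}mme \cite{ES}, Beauville \cite{Beauville} showed that the Porteous formula expresses the diagonal through the universal bundle whenever the relevant $\mathrm{Ext}^2$ groups vanish. B\"ulles \cite{Bulles} explained how to pass from a formula of this kind to a statement about motives; see \cite[Proposition 4.1]{FHPL} for the case of vector bundles on $C$. This method does not apply directly to $\mH$, which is not proper and on whose diagonal $\mathrm{Ext}^2$ is non-zero. In cohomology, Markman \cite{Markman} dealt with these two problems by using a compactification and an excess intersection computation.

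\subsection{The result and the method}

We give a new proof of the main theorem of \cite{HPL}.

\begin{thm}[{\cite[Theorem 1.1]{HPL}}]\label{main}
Suppose that $C$ has a rational point and let $R$ be a $\QQ$-algebra. For all sufficiently large $N$, the motive $M(\mH)$ is a direct factor of $M(C^N)$ in $\DM^{\eff}_c(k,R)$. In particular, it belongs to the thick tensor subcategory generated by $M(C)$.
\end{thm}

The point is that both obstacles to Beauville's method disappear on a single fixed component $F$. First, $F$ is projective. Second, the graded $\mathrm{Ext}^2$ between two points of $F$ is dual to the space of Higgs homomorphisms which lower the grading by one. Such a homomorphism kills the lowest graded piece, so it is zero by stability. The diagonal of $F$ is therefore a Chern class, up to a non-zero factor, and Grothendieck--Riemann--Roch factors it through powers of $C$. The only step shared with \cite{HPL} is the reduction to the fixed components, which we prove in Appendix \ref{sec BB}. We need no motives of stacks, no change of stability condition and no induction on the rank. On the other hand, we do not recover the recursive description of the motives of stacks of chains given in \cite{HPL}.

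The individual tools are known, and our contribution is to combine them. The vanishing of $\mathrm{Ext}^2$ is a case of a result of \'Alvarez-C\'onsul, Garc\'ia-Prada and Schmitt \cite[Proposition 3.5]{ACGPS}; we include a direct proof. Lemma \ref{lemma criterion} is the argument of B\"ulles, adjusted so that only non-negative Tate twists occur, as Theorem \ref{main} requires. The strategy of decomposing the diagonals of torus-fixed components was used for quiver varieties by Nakajima \cite[\S 7]{Nakajima}. In rank $2$, Hausel \cite[\S 6.4]{Hausel} combined the scaling action with degeneracy loci to find generators for the cohomology of the Higgs moduli space.

\medskip
\noindent\textbf{Notation and conventions.}
We fix a point $o\in C(k)$ and an algebraic closure $\bar k$ of $k$. Varieties need not be connected. Chow groups and motives have rational coefficients: the case $R=\QQ$ of Theorem \ref{main} gives the general case by extension of coefficients. We write $\QQ$ for the unit motive and $M\{i\}:=M(i)[2i]$. The projections from a triple product are denoted by $p_{ij}$, and two-term complexes are placed in degrees $0$ and $1$.

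\section{Moduli of Higgs bundles and graded Higgs bundles}

\subsection{The moduli space and the scaling action}

As $n$ and $d$ are coprime, each point $[E,\Phi]\in\mH(\bar k)$ is stable: every non-zero proper $\Phi$-invariant subbundle has smaller slope $\mu=\deg/\rk$ than $E$. We use the following standard facts, which hold in any characteristic (see \cite{Nitsure}, and also \cite{BR} for the description of the tangent space).

\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} The variety $\mH$ is smooth and quasi-projective, and the stack of stable Higgs bundles is a $\GG_m$-gerbe over it, the automorphisms being the scalars. A non-zero homomorphism between stable Higgs bundles of the same slope is an isomorphism.
\item\label{H2} The tangent space at $[E,\Phi]$ has dimension $2n^2(g-1)+2$ and is the first hypercohomology group of the complex
\[ \sEnd(E)\longrightarrow\sEnd(E)\otimes\omega_C,\qquad f\longmapsto \Phi f-f\Phi. \]
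A \v{C}ech cocycle $(a,b)$ corresponds to the first order deformation with gluing maps $1+\varepsilon a$ and local Higgs fields $\Phi+\varepsilon b$.
\item\label{H3} The Hitchin map $h\colon\mH\to\bigoplus_{i=1}^nH^0(C,\omega_C^{\otimes i})$, given by the characteristic polynomial of $\Phi$, is proper.
\end{enumerate}

Let $\GG_m$ act by $t\cdot[E,\Phi]=[E,t\Phi]$. The map $h$ is equivariant for an action with positive weights on its target. The fixed locus is thus closed in $h^{-1}(0)$, hence projective, and every orbit has a limit as $t\to 0$ by the valuative criterion for $h$. So the action is semi-projective in the sense of Appendix \ref{sec BB}. In particular, its fixed locus is smooth.

For the rest of this section, let $F$ be a connected component of the fixed locus. The following lemma is the version in families of the description of fixed points by Hitchin and Simpson.

\begin{lemma}\label{lemma grading}
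The inclusion $F\hookrightarrow\mH$ is the classifying map of a family $(\cE,\Phi)$ on $F\times C$ which has a grading $\cE=\bigoplus_{i\in\ZZ}\cE_i$ by subbundles with $\Phi(\cE_i)\subset\cE_{i+1}\otimes\omega_C$.
\end{lemma}

\begin{proof}
Choose integers $a,b$ with $an+b(d+n(1-g))=1$. To a family $(E,\Phi)$ of stable Higgs bundles of rank $n$ and degree $d$ over a scheme $S$, attach the line bundle
\[ \lambda(E):=(\det E|_{S\times\{o\}})^{\otimes a}\otimes(\det R\mathrm{pr}_{S*}E)^{\otimes b} \]
on $S$. A scalar automorphism $u$ of $E$ acts on $\lambda(E)$ as multiplication by $u$. Consider triples $(E,\Phi,\tau)$, where $\tau$ is a trivialisation of $\lambda(E)$. By \ref{H1}, such triples exist \'etale locally on $\mH$, and two triples with the same classifying map are related by a unique isomorphism. Hence they descend to a universal triple. Let $(\cE,\Phi,\tau)$ be its restriction to $F$.

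As $\GG_m$ acts trivially on $F$, there is a unique isomorphism $\psi_t\colon(\cE,\Phi,\tau)\to(\cE,t\Phi,\tau)$ over $\GG_m\times F$, where $t$ is the coordinate on $\GG_m$. Uniqueness gives $\psi_{st}=\psi_s\psi_t$, so $\psi$ is a linear action of $\GG_m$ on $\cE$. Let $\cE_i$ be the summand on which $\psi_t=t^i$. The relation $\psi_t\Phi=t\Phi\psi_t$ says that $\Phi$ raises the weight by one.
\end{proof}

\subsection{Extensions of graded Higgs bundles}

For $x\in F(\bar k)$, let $(E_x=\bigoplus_iE_{x,i},\Phi_x)$ be the corresponding member of this family. Since $F$ is connected, the rank and degree of $E_{x,i}$ do not depend on $x$. For $x,y\in F(\bar k)$ and $j\in\ZZ$, define a complex on $C_{\bar k}$ by
\[ K_j(x,y):=\Big[\bigoplus_i\sHom(E_{x,i},E_{y,i+j})\longrightarrow\bigoplus_i\sHom(E_{x,i},E_{y,i+j+1})\otimes\omega_C\Big], \]
with differential $f\mapsto\Phi_yf-f\Phi_x$. The complex in \ref{H2} at the point $x$ is $\bigoplus_jK_j(x,x)$. An element $t\in\GG_m$ takes the deformation $(a,b)$ of $(E_x,\Phi_x)$ to the deformation $(a,tb)$ of $(E_x,t\Phi_x)$, which $\psi_t$ identifies with the deformation $(\psi_t^{-1}a\psi_t,\,t\psi_t^{-1}b\psi_t)$ of $(E_x,\Phi_x)$. Therefore
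\begin{equation}\label{eq weights}
\HH^1(K_j(x,x))\ \text{ is the subspace of weight $-j$ in }\ T_x\mH.
\end{equation}

\begin{prop}\label{prop ext}
For all $x,y\in F(\bar k)$, the following hold.
\begin{enumerate}[label={\upshape(\roman*)}]
\item $\HH^0(K_0(x,y))$ is one-dimensional if $x=y$, and is zero otherwise.
\item $\dim\HH^1(K_0(x,x))=\dim F$.
\item $\HH^2(K_0(x,y))=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The group in (i) consists of the Higgs homomorphisms $E_x\to E_y$ which preserve the grading, so (i) follows from \ref{H1}. Statement (ii) follows from \eqref{eq weights}, because $F$ is smooth and $T_xF$ is the subspace of weight zero in $T_x\mH$.

The group in (iii) is the cokernel of the map induced by the differential on $H^1$. We apply Serre duality together with the identity
\[ \tr\big(\sigma(\Phi_yf-f\Phi_x)\big)=\tr\big((\sigma\Phi_y-\Phi_x\sigma)f\big). \]
This shows that the dual of the cokernel is the space of homomorphisms $\sigma\colon E_y\to E_x$ with $\sigma\Phi_y=\Phi_x\sigma$ and $\sigma(E_{y,i})\subset E_{x,i-1}$ for all $i$. Let $i_0$ be the least index with $\cE_{i_0}\neq0$. Then $E_{y,i_0}\neq0$ and $E_{x,i_0-1}=0$, so no such $\sigma$ is injective. By \ref{H1}, we have $\sigma=0$.
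\end{proof}

\section{Effective motives and correspondences through powers of the curve}

\subsection{Motives of smooth varieties}

We need only the following basic properties of $\DM^{\eff}(k,\QQ)$. They are due to Voevodsky \cite{Voevodsky}; see \cite{Kelly} for positive characteristic and \cite{Suslin} for imperfect fields.

\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} For smooth varieties, we have $M(X\times Y)\simeq M(X)\otimes M(Y)$, and Zariski locally trivial fibrations in affine spaces induce isomorphisms of motives. A smooth closed subvariety $Z\subset X$ of codimension $c$ gives a Gysin triangle
\[ M(X\setminus Z)\to M(X)\to M(Z)\{c\}\to M(X\setminus Z)[1]. \]
\item\label{M2} For connected smooth projective varieties $X,Y$ and integers $i,j\geq0$, we have
\[ \Hom(M(X)\{i\},M(Y)\{j\})\simeq\CH^{\dim Y+j-i}(X\times Y), \]
compatibly with composition of correspondences, and $\Hom(M(X)\{i\},M(Y)\{j\}[1])=0$.
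\item\label{M3} The point $o$ gives a splitting $M(C)\simeq\QQ\oplus\overline M(C)$, and $\QQ\{1\}$ is a direct factor of $\overline M(C)$.
\end{enumerate}

\begin{defn}
Let $\cA$ be the class of direct factors of finite direct sums of motives $M(C^N)$ with $N\geq0$.
\end{defn}

The class $\cA$ is closed under finite direct sums and direct factors. By \ref{M1} and \ref{M3}, it is also closed under $M\mapsto M\{i\}$ for $i\geq0$.

\subsection{A criterion in terms of the diagonal}

\begin{lemma}\label{lemma criterion}
Let $X$ be a connected smooth projective variety of dimension $m$. Let $\xi\in K_0(X\times X)$ be an integral linear combination of classes $Rp_{13*}(p_{12}^*V\otimes p_{23}^*W)$, where $V$ and $W$ are vector bundles on $X\times C$ and $C\times X$. If $c_m(\xi)$ is a non-zero multiple of the diagonal class $[\Delta_X]$, then $M(X)\in\cA$.
\end{lemma}

\begin{proof}
For $N\geq0$, two classes $\alpha\in\CH^a(X\times C^N)$ and $\beta\in\CH^b(C^N\times X)$ have a composite
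\[ \beta\circ\alpha=p_{13*}(p_{12}^*\alpha\cdot p_{23}^*\beta)\in\CH^{a+b-N}(X\times X). \]
Let $B\subset\CH^*(X\times X)$ be the graded subspace spanned by all such composites with $a\geq N$. Taking $N=0$, we see that $B$ contains every class pulled back from either factor, and in particular $1$.

The space $B$ is a subring for the intersection product. Indeed, $X\times C^{N+N'}\times X$ is the fibre product of $X\times C^N\times X$ and $X\times C^{N'}\times X$ over $X\times X$. Flat base change and the projection formula therefore give
\[ (\beta\circ\alpha)\cdot(\beta'\circ\alpha')=(\beta\cdot\beta')\circ(\alpha\cdot\alpha'), \]
where the products on the right are taken after pulling back to $C^{N+N'}\times X$ and $X\times C^{N+N'}$. The class $\alpha\cdot\alpha'$ has codimension $a+a'\geq N+N'$, as required.

By Grothendieck--Riemann--Roch \cite[Theorem 15.2]{Fulton}, we have
\[ \ch\big(Rp_{13*}(p_{12}^*V\otimes p_{23}^*W)\big)=\sum_{a\geq0}\big(\ch(W)\td(C)\big)\circ\ch_a(V). \]
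The terms with $a\geq1$ lie in $B$ by definition. The term with $a=0$ is pulled back from the second factor of $X\times X$, as $\ch_0(V)$ is a constant, so it lies in $B$ as well. Hence every $\ch_i(\xi)$ lies in $B$. Since $c_m(\xi)$ is a rational polynomial in these classes, we obtain $[\Delta_X]\in B$.

Write $[\Delta_X]=\sum_l\beta_l\circ\alpha_l$ as a finite sum with $a_l\geq N_l$ and $a_l+b_l-N_l=m$. By \ref{M2}, this says that the composite
\[ M(X)\xrightarrow{\ (\alpha_l)\ }\bigoplus_lM(C^{N_l})\{a_l-N_l\}\xrightarrow{\ (\beta_l)\ }M(X) \]
is the identity. The middle term lies in $\cA$, and hence so does $M(X)$.
\end{proof}

\section{The motive of the Higgs moduli space}

\subsection{The motives of the fixed components}

We use the following case of the Porteous formula \cite[Theorem 14.4]{Fulton}. Let $u\colon V^0\to V^1$ be a homomorphism of vector bundles on a smooth variety, with $\rk V^1-\rk V^0=m-1$. If the locus $Z$ where $u$ is not injective on fibres has pure codimension $m$, then $c_m(V^1-V^0)$ is the class of a positive cycle with support $Z$.

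\begin{prop}\label{prop fixed}
For every connected component $F$ of $(\mH)^{\GG_m}$, we have $M(F)\in\cA$.
\end{prop}

\begin{proof}
Let $m=\dim F$. The complexes $K_0(x,y)$ are the restrictions to the fibres of $p_{13}$ of the complex
\[ \cK:=\Big[\bigoplus_ip_{12}^*\cE_i^\vee\otimes p_{23}^*\cE_i\longrightarrow\bigoplus_ip_{12}^*\cE_i^\vee\otimes p_{23}^*(\cE_{i+1}\otimes\omega_C)\Big] \]
on $F\times C\times F$. Thus $Rp_{13*}\cK$ is a perfect complex whose derived fibre at $(x,y)$ computes $\HH^*(K_0(x,y))$. By Proposition \ref{prop ext}(iii), these groups vanish outside degrees $0$ and $1$. As $F\times F$ is projective, it follows that $Rp_{13*}\cK$ is represented by a two-term complex of vector bundles $u\colon V^0\to V^1$, and the kernel of $u$ on the fibre at $(x,y)$ is $\HH^0(K_0(x,y))$.

By Riemann--Roch, the Euler characteristic of $K_0(x,y)$ depends only on the ranks and degrees of the graded pieces, so it is independent of $(x,y)$. Evaluating it at $x=y$ with Proposition \ref{prop ext} gives $\rk V^0-\rk V^1=1-m$. By Proposition \ref{prop ext}(i), the map $u$ fails to be injective exactly along the diagonal, which is irreducible of codimension $m$. The Porteous formula now gives
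\[ c_m(-Rp_{13*}\cK)=c_m(V^1-V^0)=\nu\,[\Delta_F] \]
for an integer $\nu>0$, and Lemma \ref{lemma criterion} applies with $\xi=-[Rp_{13*}\cK]$.
\end{proof}

\subsection{The Higgs motive is a direct factor of the motive of a power of the curve}

By Proposition \ref{prop BB}, there is an isomorphism
\begin{equation}\label{eq BB}
M(\mH)\simeq\bigoplus_FM(F)\{c_F\},
\end{equation}
where $F$ runs over the fixed components and $c_F\geq0$ is the dimension of the negative weight part of $T_x\mH$ for $x\in F(\bar k)$. Proposition \ref{prop fixed} thus shows that $M(\mH)\in\cA$, which already places $M(\mH)$ in the thick tensor subcategory generated by $M(C)$.

To replace a sum of powers of $C$ by a single power, we need the well-known connectedness of $\mH$. We prove it in the following form.

\begin{lemma}\label{lemma connected}
At most one fixed component $F$ has $c_F=0$.
\end{lemma}

\begin{proof}
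If $g=0$, then $\mH$ is a point for $n=1$, and is empty for $n>1$ by the dimension formula in \ref{H2}. Assume that $g\geq1$. Take $x\in F(\bar k)$, let $i_0$ and $i_1$ be the least and greatest indices with $E_{x,i}\neq0$, and suppose that $r:=i_1-i_0>0$. Then $E_{x,i_1}$ is a proper Higgs subbundle and $E_{x,i_0}$ is a proper Higgs quotient of $E_x$, so $\mu(E_{x,i_1})<\mu(E_x)<\mu(E_{x,i_0})$. The complex $K_r(x,x)$ consists of the single bundle $\sHom(E_{x,i_0},E_{x,i_1})$. This bundle has negative degree, so its $H^1$ is non-zero by Riemann--Roch, and $c_F>0$ by \eqref{eq weights}.

Hence $c_F=0$ forces $r=0$, and so $\Phi=0$ on $F$. The locus where $\Phi=0$ is the moduli space of stable vector bundles of rank $n$ and degree $d$. It is connected, since the stack of all vector bundles with these invariants is smooth and connected \cite{Hoffmann}. It therefore lies in a single fixed component.
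\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{M1} and \ref{M3}, we have
\begin{equation}\label{eq binomial}
M(C^N)\simeq\QQ\oplus\bigoplus_{j=1}^N\big(\overline M(C)^{\otimes j}\big)^{\oplus\binom Nj}.
\end{equation}
As $M(\mH)\in\cA$, there is thus a split monomorphism $(f,f')\colon M(\mH)\to\QQ^{\oplus s}\oplus P$, where $P$ is a finite direct sum of motives $\overline M(C)^{\otimes j}$ with $j\geq1$. By \eqref{eq BB}, \ref{M2} and Lemma \ref{lemma connected}, the vector space
\[ \Hom(M(\mH),\QQ)\simeq\bigoplus_F\CH^{-c_F}(F) \]
is spanned by one element $e$. All components of $f$ are multiples of $e$, so $(f,f')$ factors through $(e,f')\colon M(\mH)\to\QQ\oplus P$. The latter map is therefore a split monomorphism too. Finally, \eqref{eq binomial} shows that $\QQ\oplus P$ is a direct factor of $M(C^N)$ for all large $N$.
\end{proof}

\appendix

\section{The motivic Bia{\l}ynicki-Birula decomposition}\label{sec BB}

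Let $X$ be a smooth quasi-projective $k$-variety with a $\GG_m$-action which is \emph{semi-projective}, meaning that $X^{\GG_m}$ is projective and that $\lim_{t\to0}t\cdot x$ exists for every point $x$. For a connected component $F$ of $X^{\GG_m}$, let $F^+$ be the set of points whose limit lies in $F$. We use the following classical theorem.

\begin{thm}[Bia{\l}ynicki-Birula \cite{BB}, Hesselink \cite{Hesselink}]\label{thm BB}
Each $F$ is smooth, each $F^+$ is a smooth locally closed subvariety of $X$, and the limit map $F^+\to F$ is a Zariski locally trivial fibration in affine spaces. For $x\in F(\bar k)$, the space $T_xF$ is the weight zero part of $T_xX$, and the codimension $c_F$ of $F^+$ is the dimension of the negative weight part of $T_xX$.
\end{thm}

The next statement is known: see \cite{Karpenko,Brosnan} for projective $X$ and \cite[Theorem A.4]{HPL} in general. As we do not need to identify the isomorphism, the proof is short.

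\begin{prop}\label{prop BB}
There is an isomorphism $M(X)\simeq\bigoplus_FM(F)\{c_F\}$.
\end{prop}

\begin{proof}
By Sumihiro's theorem \cite{Sumihiro}, there is an equivariant immersion of $X$ into the space $\PP(V)$ of lines in a finite-dimensional representation $V=\bigoplus_wV_w$ of $\GG_m$. Each $F$ lies in one of the subspaces $\PP(V_w)$. For $x=[v]\in X$, let $w(x)$ be the least $w$ with $v_w\neq0$. The sets $\{x:w(x)\leq w\}$ are open in $X$. On $S_w:=\{x:w(x)=w\}$, the limit map is the projection $[v]\mapsto[v_w]$, which is continuous. So $S_w$ is the union of the sets $F^+$ with $F\subset\PP(V_w)$, and each of them is open and closed in $S_w$. Consequently, if we list the components $F_1,\dots,F_s$ in order of non-decreasing $w$, then each $U_i:=F_1^+\cup\dots\cup F_i^+$ is open in $X$.

We show by induction, starting from $U_0=\emptyset$, that $M(U_i)\simeq\bigoplus_{j\leq i}M(F_j)\{c_{F_j}\}$. The subvariety $F_i^+=U_i\setminus U_{i-1}$ is closed in $U_i$, so Theorem \ref{thm BB} and \ref{M1} give a distinguished triangle
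\[ M(U_{i-1})\to M(U_i)\to M(F_i)\{c_{F_i}\}\to M(U_{i-1})[1]. \]
The last map is zero by the induction hypothesis and \ref{M2}, so the triangle splits. Since $U_s=X$, this proves the proposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGPS} L.~\'Alvarez-C\'onsul, O.~Garc\'ia-Prada and A.~Schmitt, \emph{On the geometry of moduli spaces of holomorphic chains over compact Riemann surfaces}, Int. Math. Res. Pap. (2006); arXiv:math/0512498.

\bibitem{Beauville} A.~Beauville, \emph{Sur la cohomologie de certains espaces de modules de fibr\'es vectoriels}, in Geometry and analysis (Bombay, 1992), Tata Inst. Fund. Res., 1995, 37--40.

\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.

\bibitem{BR} I.~Biswas and S.~Ramanan, \emph{An infinitesimal study of the moduli of Hitchin pairs}, J. London Math. Soc. 49 (1994), 219--231.

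\bibitem{Brosnan} P.~Brosnan, \emph{On motivic decompositions arising from the method of Bia{\l}ynicki-Birula}, Invent. Math. 161 (2005), 91--111.

\bibitem{Bulles} T.-H.~B\"ulles, \emph{Motives of moduli spaces on K3 surfaces and of special cubic fourfolds}, Manuscripta Math. 161 (2020), 109--124.

\bibitem{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{Towards the Chow ring of the Hilbert scheme of $\PP^2$}, J. Reine Angew. Math. 441 (1993), 33--44.

\bibitem{FHPL} L.~Fu, V.~Hoskins and S.~Pepin Lehalleur, \emph{Motives of moduli spaces of bundles on curves via variation of stability and flips}, arXiv:2011.14872.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GPH} O.~Garc\'ia-Prada and J.~Heinloth, \emph{The $y$-genus of the moduli space of $\mathrm{PGL}_n$-Higgs bundles on a curve (for degree coprime to $n$)}, Duke Math. J. 162 (2013), 2731--2749.

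\bibitem{GPHS} O.~Garc\'ia-Prada, J.~Heinloth and A.~Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. 16 (2014), 2617--2668.

\bibitem{Hausel} T.~Hausel, \emph{Geometry of the moduli space of Higgs bundles}, PhD thesis, arXiv:math/0107040.

\bibitem{Hesselink} W.~H.~Hesselink, \emph{Concentration under actions of algebraic groups}, in Lecture Notes in Math. 867, Springer, 1981, 55--89.

\bibitem{Hitchin} N.~J.~Hitchin, \emph{The self-duality equations on a Riemann surface}, Proc. London Math. Soc. 55 (1987), 59--126.

\bibitem{Hoffmann} N.~Hoffmann, \emph{On moduli stacks of $G$-bundles over a curve}, in Affine flag manifolds and principal bundles, Birkh\"auser, 2010, 155--163.

\bibitem{HPL} V.~Hoskins and S.~Pepin Lehalleur, \emph{On the Voevodsky motive of the moduli space of Higgs bundles on a curve}, Selecta Math. 27 (2021); arXiv:1910.04440.

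\bibitem{HPLformula} V.~Hoskins and S.~Pepin Lehalleur, \emph{A formula for the Voevodsky motive of the moduli stack of vector bundles on a curve}, Geom. Topol. 25 (2021); arXiv:1809.02150.

\bibitem{HPLmirror} V.~Hoskins and S.~Pepin Lehalleur, \emph{Motivic mirror symmetry and $\chi$-independence for Higgs bundles in arbitrary characteristic}, arXiv:2205.15393.

\bibitem{Karpenko} N.~A.~Karpenko, \emph{Cohomology of relative cellular spaces and of isotropic flag varieties}, St. Petersburg Math. J. 12 (2001), 1--50.

\bibitem{Kelly} S.~Kelly, \emph{Voevodsky motives and $l$dh-descent}, Ast\'erisque 391 (2017).

\bibitem{Markman} E.~Markman, \emph{Generators of the cohomology ring of moduli spaces of sheaves on symplectic surfaces}, J. Reine Angew. Math. 544 (2002), 61--82.

\bibitem{Nakajima} H.~Nakajima, \emph{Quiver varieties and finite dimensional representations of quantum affine algebras}, J. Amer. Math. Soc. 14 (2001), 145--238.

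\bibitem{Nitsure} N.~Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London Math. Soc. 62 (1991), 275--300.

\bibitem{Simpson} C.~T.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES 75 (1992), 5--95.

\bibitem{Sumihiro} H.~Sumihiro, \emph{Equivariant completion II}, J. Math. Kyoto Univ. 15 (1975), 573--605.

\bibitem{Suslin} A.~Suslin, \emph{Motivic complexes over nonperfect fields}, Ann. K-Theory 2 (2017), 277--302.

\bibitem{Voevodsky} V.~Voevodsky, \emph{Triangulated categories of motives over a field}, in Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, Princeton Univ. Press, 2000, 188--238.

\end{thebibliography}

\end{document}
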